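\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assSH}{Assumption (SH)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the limit theorems for\\ complex Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

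\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lacoin, Rhodes and Vargas on the exponential
$e^{\gamma X+i\beta Y}$ of two independent star scale invariant Gaussian fields. It covers the
almost sure convergence in phase I and on the frontier I/II, and the convergence to a white
noise with random intensity in phase III and on the frontiers I/III and II/III, in every
dimension and for kernels that may have unbounded support and change sign. The proof rests on
one bound for the bracket of a stochastic integral, which is Young's inequality, and on one
moment estimate for the real chaos. We apply the bracket bound first to the chaos and then to
its conditional variance.
\end{abstract}

\noindent{\small{\bf Key words or phrases:} complex Gaussian multiplicative chaos, continuous
martingales, white noise, stable convergence.}

\section{Introduction}

A log-correlated Gaussian field $X$ on $\R^d$ is a distribution, so its exponential has to be
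defined through cut-off fields $X_\gep$. Kahane \cite{Kah} showed that the measure
$e^{\gamma X_\gep(x)}\dd x$, divided by its mean, has a nonzero limit when
$0\le\gamma<\sqrt{2d}$. At $\gamma=\sqrt{2d}$ a further factor $|\ln\gep|^{1/2}$ is needed, and
the limit is a multiple of the derivative martingale $M'$ \cite{DRSV}.

Lacoin, Rhodes and Vargas \cite{LRV} took an independent copy $Y$ of $X$ and studied
\begin{equation}\label{defM}
M^{\gamma,\beta}_\gep(\dd x)=e^{\gamma X_\gep(x)+i\beta Y_\gep(x)}\,\dd x,
\qquad \gamma,\beta\ge0 .
\end{equation}
Their main result is the following table. It gives the factor by which \eqref{defM} must be
multiplied and the resulting limit, with $W_\mu$ denoting a complex white noise of intensity
$\mu$.
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l|l}
Region & Parameters & Factor & Limit\\ \hline
I & $\gamma^2+\beta^2<d$, or $\gamma\ge\sqrt{d/2}$ and $\gamma+\beta<\sqrt{2d}$
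 & $\gep^{(\gamma^2-\beta^2)/2}$ & $M^{\gamma,\beta}$\\
I/II & $\gamma+\beta=\sqrt{2d}$, \ $\sqrt{d/2}<\gamma<\sqrt{2d}$
 & $\gep^{(\gamma^2-\beta^2)/2}$ & $M^{\gamma,\beta}$\\
III & $\gamma^2+\beta^2>d$, \ $\gamma<\sqrt{d/2}$
 & $\gep^{\gamma^2-d/2}$ & $W_{\sigma^2M^{2\gamma,0}}$\\
I/III & $\gamma^2+\beta^2=d$, \ $\gamma<\sqrt{d/2}$
 & $\gep^{\gamma^2-d/2}|\ln\gep|^{-1/2}$ & $W_{\sigma^2M^{2\gamma,0}}$\\
II/III & $\gamma^2+\beta^2>d$, \ $\gamma=\sqrt{d/2}$
 & $|\ln\gep|^{1/4}$ & $W_{\sigma^2\sqrt{2/\pi}\,M'}$
\end{tabular}
\end{center}
The convergence is almost sure in the first two lines and in law in the last three. The aim of
this paper is to prove all five lines by a short argument.

\subsection{Previous related works}

The phase diagram goes back to Derrida, Evans and Speer \cite{DES}, and complex cascades were
studied by Barral, Jin and Mandelbrot \cite{BJM}. The proofs in \cite{LRV} condition on $X$. In
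phase I they estimate an energy of the real chaos, and on the frontier I/II they use a sharp
moment bound for branching random walks that refines \cite{HS}. The white noise is identified by
computing all conditional moments, with the help of a matching algorithm. The second moment
needs a separate argument on the frontier II/III.

The closest work to ours is that of Lacoin \cite{L1,L2}, who treats the case $X=Y$, including
mollified fields and the triple point. To our knowledge his are the simplest proofs available,
and we take our starting point from him: the normalized chaos is a continuous martingale, and
each line of the table can be read off its bracket. In the white noise regime the work then
consists in proving that the bracket converges. This is done in \cite{L1} for III and I/III and
in \cite{L2} for II/III, starting from a nonnegative, compactly supported kernel. The paper
\cite{L2} also contains a short martingale proof for I and I/II.

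\subsection{Content of the paper}

Let $R$ be the real part of the normalized chaos, in the time $t=\ln(1/\gep)$. Our main
simplification is that we never compute the bracket $\langle R\rangle_t$. We look at the
martingale $r\mapsto\E[\langle R\rangle_t\,|\,\cF_r]$, which turns out to be a stochastic integral
of the same kind as $R$. The inequality that bounds $\langle R\rangle$ therefore shows, in a few
lines, that $\langle R\rangle_t$ is concentrated around its conditional mean
(Proposition \ref{bracket}). That mean is given by an explicit second moment. The three white
noise regimes get a single proof, in which the complex chaos is never truncated and no
independence at a distance is used.

The other ingredient is a moment estimate for the real chaos (Lemma \ref{key}), proved from
scratch by the reflection principle. It settles phase I and the frontier I/II at once, and it
provides all the bounds needed on the frontier II/III. Apart from stochastic calculus and
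Kahane's inequality, the only outside result is the convergence of the real critical chaos to
$M'$. It is needed only to identify the intensity on the frontier II/III, as it is in \cite{LRV}.

The tools themselves have a history. The martingale $\E[\langle R\rangle_t\,|\,\cF_r]$ is the second
term in the cumulant recursion of \cite{SG}, and controlling it to obtain a Gaussian limit is in
the spirit of second order Poincar\'e inequalities \cite{Cha}. Lemma \ref{key} combines Kahane's
comparison with a cascade, also used in \cite{LRV}, with a truncated first moment computation
that is classical for branching random walks (see for instance \cite{AS}).

Theorem \ref{thI} below contains Theorems 3.1, 3.6, 3.9 and 3.12 of \cite{LRV} (the multifractal
spectrum being understood for nonnegative exponents), and Theorem \ref{thIII} contains Theorems
4.2 and 4.3. We do not discuss phase II and the triple point, which are conjectures in
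\cite{LRV}, nor the adaptation to free fields in bounded domains.

\section{Setup}

Let $k$ be a real positive definite function on $\R^d$. Our standing hypothesis is that of
\cite{LRV}.

\begin{assA}
We have $k(0)=1$, $|k(x)-1|\le C|x|$ and $|k(x)|\le C(1+|x|)^{-\nu}$ for some $\nu>d$.
\end{assA}

In particular $k$ is even, continuous, integrable, and $|k|\le1$. We index the cut-off by
$t=\ln(1/\gep)$. Thus $X$ and $Y$ are independent centered Gaussian fields, continuous in
$(t,x)$, with
\[
\E[X_s(x)X_t(y)]=\E[Y_s(x)Y_t(y)]=K_{s\wedge t}(x-y),\qquad K_t(x)=\int_0^tk(e^rx)\,\dd r .
\]
We call $(\cF_t)$ their augmented filtration and set $Z_t=\gamma X_t+i\beta Y_t$. Comparing
covariances, we see that
\begin{equation}\label{scaling}
\big((Z_{s+t}-Z_s)(e^{-s}x)\big)_{t\ge0,\,x\in\R^d}
\ \text{ is a copy of $Z$ independent of $\cF_s$.}
\end{equation}

The kernel $K_t$ is described by the functions
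\[
J(x)=\int_0^1\frac{1-k(ux)}{u}\,\dd u,\qquad
\chi(\omega)=\int_0^\infty\frac{k(u\omega)-\ind_{\{u\le1\}}}{u}\,\dd u\quad(|\omega|=1).
\]
By a change of variables and Assumption (A), $\chi$ is bounded and
\begin{equation}\label{J}
t-K_t(x)=J(e^tx)-J(x),\qquad 0\le J(x)\le C|x|,\qquad
J(x)\underset{|x|\to\infty}{=}\ln|x|-\chi\big(\tfrac{x}{|x|}\big)+o(1).
\end{equation}
Moreover, uniformly in $t$,
\begin{equation}\label{Kest}
K_t(x)=t\wedge\ln\tfrac1{|x|}+O(1)\ \text{ on bounded sets},\qquad
|K_t(x)|\le C|x|^{-\nu}\ \text{ for }|x|\ge1 .
\end{equation}

\subsection{Notations}

We fix a cube $D=(-L,L)^d$, where the integer $L\ge1$ is arbitrary. Elements of $L^2(D)$ are
complex valued and are extended by zero. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and
$\bbL_p$ for $L^p(\Omega)$. Set $\gl_\pm=\gamma^2\pm\beta^2$, $\gl=\gl_+$, and
\[
m_t(x)=e^{Z_t(x)-\gl_-t/2},\qquad
N_t(f)=\int f(x)m_t(x)\,\dd x=\gep^{(\gamma^2-\beta^2)/2}M^{\gamma,\beta}_\gep(f).
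\]
It\^o's formula gives $\dd m_t(x)=m_t(x)\,\dd Z_t(x)$. We also note that
\[
|m_t|^2=e^{\gl t}w_t,\qquad\text{where}\quad w_t(x)=e^{2\gamma X_t(x)-2\gamma^2t}.
\]

\subsection{A toolbox of useful results}

\begin{lemma}[Bracket bound]\label{young}
Let $\psi_r(x)$ be a progressively measurable complex field that vanishes outside $D$ and
satisfies $\E\int_0^t\|\psi_r\|_2^2\,\dd r<\infty$. The continuous martingale
$I_t=\Re\int\dd x\int_0^t\psi_r(x)\,\dd Z_r(x)$ obeys
\[
\dd\langle I\rangle_r\le \gl\|k\|_1\,e^{-dr}\|\psi_r\|_2^2\,\dd r .
\]
\end{lemma}

\begin{proof}
The brackets of the real and imaginary parts of the integral add up to a process with derivative
$\gl\iint\psi_r(x)\overline{\psi_r(y)}\,k(e^r(x-y))\,\dd x\,\dd y$. Apply Young's inequality.
\end{proof}

\begin{lemma}[Time change]\label{dds}
For each large $t$, let $s=s(t)<t$ and let $(I^t_r)_{r\in[s,t]}$ be a continuous real martingale
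with $I^t_s=0$. Let $v^t\ge0$ be $\cF_s$-measurable. Suppose that $(v^t)$ is tight and that
$\langle I^t\rangle_t-v^t\to0$ in probability. Then, on an extended space, there are Brownian
motions $B^t$ independent of $\cF_s$ such that $I^t_t-B^t(v^t)\to0$ in probability.
\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $I^t_t=B^t(\langle I^t\rangle_t)$
for such a $B^t$. Brownian paths are uniformly continuous on compact intervals.
\end{proof}

\begin{proposition}[Kahane's inequality \cite{Kah}]\label{kahane}
Let $(G_i)$ and $(\bar G_i)$ be finite centered Gaussian families such that
$\E[\bar G_i\bar G_j]\le\E[G_iG_j]+c$ for all $i,j$, with $c\ge0$. For $0<\alpha<1$ and
$\tau_i\ge0$,
\[
\E\Big[\Big(\sum_i\tau_ie^{G_i-\E[G_i^2]/2}\Big)^\alpha\Big]\le
e^{c\alpha(1-\alpha)/2}\,
\E\Big[\Big(\sum_i\tau_ie^{\bar G_i-\E[\bar G_i^2]/2}\Big)^\alpha\Big].
\]
\end{proposition}

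Through Riemann sums and monotone convergence, this inequality extends to the integrals to which
we apply it.

\section{Study of phase I and its I/II boundary}

Define
\[
\zeta(p)=\Big(d+\frac{\gamma^2-\beta^2}{2}\Big)p-\frac{\gamma^2}{2}p^2 .
\]
We have $\zeta(2)=2d-\gl$ and
$\zeta(\sqrt{2d}/\gamma)=d+\frac{\sqrt{2d}}{2\gamma}\big((\sqrt{2d}-\gamma)^2-\beta^2\big)$.
Hence $\zeta(p)>d$ for some $p\in(1,2]$ in phase I, and $\zeta(\sqrt{2d}/\gamma)=d$ on the
frontier I/II.

\begin{theorem}\label{thI}
In phase I, let $p\in(1,2]$ satisfy $\zeta(p)>d$. On the frontier I/II, let
$p\in(1,\sqrt{2d}/\gamma)$.
\begin{enumerate}
\item For $f\in L^2(D)$ we have $\E[\sup_t|N_t(f)|^p]\le C\|f\|_2^p$. Hence $N_t(f)$ converges
almost surely and in $\bbL_p$ to a limit $M^{\gamma,\beta}(f)$, whose mean is $\int f$.
\item Almost surely, $N_t$ converges in the space of distributions of order $d$. There is a
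variable $\Xi\in\bbL_p$ such that
$|M^{\gamma,\beta}(\varphi)|\le\Xi\,\|\partial_1\cdots\partial_d\varphi\|_\infty$ for all
$\varphi\in C_c^d(D)$.
\item For $q\in[0,p]$ there is $C_q\in(0,\infty)$ such that
$\E[|M^{\gamma,\beta}(B(0,\delta))|^q]\sim C_q\delta^{\zeta(q)}$ as $\delta\to0$. In particular
the limit is not deterministic unless $\gamma=\beta=0$.
\item If $k$ is $C^{2d}$ with H\"older derivatives of order $2d$, then
$M^{\gamma,\beta}=m_s\widetilde M_s$ for each $s>0$, where $\widetilde M_s$ is independent of
$\cF_s$ and has the law of $\varphi\mapsto e^{-ds}M^{\gamma,\beta}(\varphi(e^{-s}\cdot))$.
\item If $d=1$ and $(\gamma,\beta)$ is in phase I, then almost surely $x\mapsto N_t([0,x])$
converges uniformly on bounded intervals.
\end{enumerate}
\end{theorem}

The theorem follows from the next lemma, which is proved in Section \ref{seckey}.

\begin{lemma}\label{key}
Let $\eta\ge0$, $\theta\ge1$ and $0<\alpha<1/\theta$, and put
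$u_r(x)=e^{\eta X_r(x)-(\eta^2/2+d)r}$. There is a constant $C$ such that, for every positive
Radon measure $\tau$ on $[0,\infty)\times D$,
\[
\E\Big[\Big(\int e^{dr}u_r(x)^\theta\,\tau(\dd r,\dd x)\Big)^\alpha\Big]\le
C\Big(\int\frac{\tau(\dd r,\dd x)}{(1+r)^{\kappa}}\Big)^\alpha,
\qquad
\kappa=\begin{cases}
0&\text{if }\eta\ne\sqrt{2d},\\
1/2&\text{if }\eta=\sqrt{2d},\ \theta=1,\\
3/2&\text{if }\eta=\sqrt{2d},\ \theta>1.
\end{cases}
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thI}}

\noindent{\it Item 1.} By Lemma \ref{young} and the Burkholder--Davis--Gundy inequality, it
suffices to prove that
\begin{equation}\label{energy}
\E\Big[\Big(\int_0^\infty e^{-dr}\|fm_r\|_2^2\,\dd r\Big)^{p/2}\Big]\le C\|f\|_2^p .
\end{equation}
If $p=2$, then $\gl<d$ and the left-hand side equals $\|f\|_2^2/(d-\gl)$. If $p<2$, choose
$p'\in(p,2)$ with $\zeta(p')>d$ in phase I, and $p'=\sqrt{2d}/\gamma$ on the frontier. With
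$\eta=p'\gamma$ and $\theta=2/p'$,
\[
e^{-dr}|m_r|^2=e^{dr}u_r^\theta\,e^{-\theta(\zeta(p')-d)r}.
\]
Apply Lemma \ref{key} with $\alpha=p/2$ and
$\tau=e^{-\theta(\zeta(p')-d)r}|f(x)|^2\,\dd r\,\dd x$. The integral in $r$ converges in phase I
because $\zeta(p')>d$, and on the frontier because $\kappa=3/2$. This proves \eqref{energy}.

\medskip
Items 2 to 4 are deduced from item 1 along the lines of \cite{LRV}.

\medskip\noindent{\it Item 2.} Let $F_t(x)=N_t(\prod_i(-L,x_i])$ for $x\in D$. Integration by
parts gives $N_t(\varphi)=(-1)^d\int_DF_t\,\partial_1\cdots\partial_d\varphi$. By item 1,
$\Xi=\int_D\sup_t|F_t(x)|\,\dd x$ is in $\bbL_p$. By item 1 and Fubini's theorem, almost surely
$F_t(x)$ converges for almost every $x$. So $F_t$ converges almost surely in $L^1(D)$, by
dominated convergence.

\medskip\noindent{\it Item 3.} Let $\bbB$ be the unit ball, $\delta=e^{-s}$ and
$\Gamma_s(x)=Z_s(e^{-s}x)-Z_s(0)$. By \eqref{scaling},
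\[
M^{\gamma,\beta}(B(0,\delta))=e^{-ds}m_s(0)\,\widetilde M(\ind_\bbB e^{\Gamma_s}),
\]
where $\widetilde M$ is a copy of $M^{\gamma,\beta}$ independent of $\cF_s$. We have
$e^{-qds}\,\E[|m_s(0)|^q]=\delta^{\zeta(q)}$. Tilting by $|m_s(0)|^q$, we get from Girsanov's
formula and \eqref{J}
\[
\E[|M^{\gamma,\beta}(B(0,\delta))|^q]=\delta^{\zeta(q)}\,\E[|\widetilde M(\phi_s)|^q],\qquad
\phi_s(x)=\ind_\bbB(x)\,e^{\Gamma_s(x)-q\gamma^2(J(x)-J(e^{-s}x))}.
\]
The covariance of $X_s(e^{-s}\cdot)-X_s(0)$ is
\[
\int_0^s\big(1+k(e^{-r}(x-y))-k(e^{-r}x)-k(e^{-r}y)\big)\,\dd r ,
\]
and the integrand is a positive definite kernel which is $O(e^{-r})$ on $\bbB^2$. We may
therefore realize the fields $\Gamma_s$, independently of $\widetilde M$, as a process with
independent increments in $s$. Then the Gaussian variables $\Gamma_s(x)$ converge in $\bbL_2$
uniformly on $\bbB$, so $\phi_s\to\phi_\infty$ in $L^2(\Omega\times\bbB)$. Item 1, applied
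conditionally, gives $\widetilde M(\phi_s)\to\widetilde M(\phi_\infty)$ in $\bbL_p$. The limit
has mean $\int_\bbB e^{(\gl_--q\gamma^2)J}>0$, so
$C_q=\E[|\widetilde M(\phi_\infty)|^q]$ is positive and finite.

\medskip\noindent{\it Item 4.} By \eqref{scaling} and item 2, $m_t/m_s$ converges almost surely,
as a distribution of order $d$, to some $\widetilde M_s$ with the stated properties. The
regularity of $k$ makes $m_s$ almost surely $C^d$ (apply Kolmogorov's criterion to the mean
square derivatives of $Z_s$). We can thus let $t\to\infty$ in $m_t=m_s\cdot(m_t/m_s)$.

\medskip\noindent{\it Item 5.} Doob's inequality, stationarity and items 1 and 3 give
$\E[\sup_t|N_t([x,y])|^p]\le C|x-y|^{\zeta(p)}$ for $x,y\in D$, and $\zeta(p)>1$. Kolmogorov's
chaining argument, run with the norm $\sup_t|\cdot|$, shows that the functions
$x\mapsto N_t([0,x])$ are almost surely equicontinuous. They converge at dyadic points, hence
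uniformly.\qed

\subsection{Proof of Lemma \ref{key}}\label{seckey}

By stationarity and subadditivity of $z\mapsto z^\alpha$, we may replace $D$ by $[0,1)^d$.

We first pass to a cascade $\bar X$. Start from $\bar X_0=0$. During the time interval
$[n\ln2,(n+1)\ln2]$, let all points of a dyadic cube of side $2^{-n}$ receive the same standard
Brownian increments, these being independent for different cubes. If $2^{-n}$ is the side of the
smallest dyadic cube containing $x$ and $y$, then $|x-y|\le\sqrt d\,2^{-n}$, and \eqref{Kest}
yields
\[
\E[\bar X_r(x)\bar X_{r'}(y)]=r\wedge r'\wedge\big((n+1)\ln2\big)\le K_{r\wedge r'}(x-y)+C .
\]
Both $X_r(x)$ and $\bar X_r(x)$ have variance $r$. By Proposition \ref{kahane}, applied to
fields indexed by $(r,x)$, it is enough to prove the lemma with $\bar X$ in place of $X$, which
we now do.

The function $u_r$ is then constant on cubes of volume at least $e^{-dr}$. Hence
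$u_r(x)\le e^{dr}\int u_r$, and the right-hand side is a positive martingale started from $1$.
So $U=\sup_{r,x}u_r(x)$ satisfies $U\ge1$ and $\P(U\ge A)\le1/A$.

Fix $(r,x)$ and an integer $j\ge1$. Under the probability $\widetilde\P$ with density
$e^{dr}u_r(x)$, the process $\Lambda=\ln u_\cdot(x)$ is a Brownian motion on $[0,r]$ with
variance $\eta^2$ and drift $\eta^2/2-d$. We claim that
\begin{equation}\label{first}
\E\big[e^{dr}u_r(x)^\theta\ind_{\{U\le e^j\}}\big]\le
\widetilde\E\big[e^{(\theta-1)\Lambda_r}\ind_{\{\max_{[0,r]}\Lambda\le j\}}\big]\le
\frac{Cj\,e^{(\theta-1)j}}{(1+r)^{\kappa}} .
\end{equation}
This is obvious if $\kappa=0$ or $r\le1$. Otherwise $\eta=\sqrt{2d}$ and the drift vanishes. By
the reflection principle, the event $\{\max_{[0,r]}\Lambda\le j\}$ has probability at most
$Cjr^{-1/2}$, which settles the case $\theta=1$. On this event, $j-\Lambda_r$ has the density
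\[
(4\pi dr)^{-1/2}e^{-(y-j)^2/(4dr)}\big(1-e^{-jy/(dr)}\big)\le Cjy\,r^{-3/2},\qquad y>0,
\]
which settles the case $\theta>1$.

Finally, let $S=\int e^{dr}u_r^\theta\,\dd\tau$. We split according to the events
$\{e^{j-1}\le U<e^j\}$, and use H\"older's inequality and \eqref{first}:
\[
\E[S^\alpha]\le\sum_{j\ge1}\E\big[S\ind_{\{U\le e^j\}}\big]^\alpha\,\P(U\ge e^{j-1})^{1-\alpha}
\le C\Big(\int\frac{\dd\tau}{(1+r)^\kappa}\Big)^\alpha\sum_{j\ge1}j^\alpha e^{(\alpha\theta-1)j}.
\]
The series converges because $\alpha\theta<1$.\qed

\section{Study of phase III and its I/III and II/III boundaries}

\subsection{Results and organization of the proofs}

In this section, either $\gamma<\sqrt{d/2}$ and $\gl\ge d$, or $\gamma=\sqrt{d/2}$ and $\gl>d$.
In the second case $w_t(x)\,\dd x$ is the real critical chaos, and we assume that it converges in
the Seneta--Heyde normalization.

\begin{assSH}
There is a random Radon measure $M'$ such that
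$\sqrt t\int_Ae^{\sqrt{2d}X_t(x)-dt}\,\dd x\to\sqrt{2/\pi}\,M'(A)$ in probability, for every
bounded open set $A$.
\end{assSH}

For compactly supported $k$ this is \cite[Theorem 5]{DRSV}, and $M'$ is the derivative
martingale. It also holds for the kernels with unbounded support of
\cite[Section D and Remark 31]{DRSV}. Assumption (B) of \cite{LRV} is the list of conditions
under which these results apply, so it implies (SH). Set
\[
(\ell_t,\sigma^2)=\begin{cases}
\big(e^{(\gl-d)t},\ \int_{\R^d}e^{-\gl J}\big)&\text{if }\gl>d,\\[3pt]
\big(1+t,\ \int_{\mathbb S^{d-1}}e^{d\chi}\big)&\text{if }\gl=d,
\end{cases}
\qquad
(a_t,\mu)=\begin{cases}
\big(1,\ M^{2\gamma,0}\big)&\text{if }\gamma<\sqrt{d/2},\\[3pt]
\big((1+t)^{-1/2},\ \sqrt{2/\pi}\,M'\big)&\text{if }\gamma=\sqrt{d/2}.
\end{cases}
\]
When $\gamma<\sqrt{d/2}$ the pair $(2\gamma,0)$ is in phase I, and $M^{2\gamma,0}$ is a positive
distribution, hence a Radon measure. Given $\cF_\infty$, the white noise $W_{\sigma^2\mu}$ has
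independent centered Gaussian real and imaginary parts, each with covariance
$\frac12\sigma^2\mu(A\cap A')$.

\begin{theorem}\label{thIII}
For every $f\in L^2(D)$ and every bounded $\cF_\infty$-measurable variable $\xi$,
\begin{equation}\label{stable}
\lim_{t\to\infty}\E\Big[\xi\exp\Big(i\,\frac{\Re N_t(f)}{\sqrt{\ell_ta_t}}\Big)\Big]
=\E\Big[\xi\exp\Big(-\frac{\sigma^2}{4}\mu(|f|^2)\Big)\Big].
\end{equation}
Consequently, the process $N_t(A)/\sqrt{\ell_ta_t}$, indexed by bounded Borel sets, converges to
$W_{\sigma^2\mu}$ in the sense of finite dimensional distributions, jointly with $X$.
\end{theorem}

The consequence is obtained by taking for $f$ a complex linear combination of indicator
functions. Since $\gep^{\gamma^2-d/2}M^{\gamma,\beta}_\gep=e^{-(\gl-d)t/2}N_t$, it amounts to the
last three lines of the table. In dimension $1$, the covariance shows that
$x\mapsto W_{\sigma^2\mu}([0,x])$ is a complex Brownian motion run with the clock
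$\sigma^2\mu([0,x])$.

\begin{rem}
For $\gl=d$, the constant in \cite[Definition 4.1]{LRV} is printed with $e^{\chi}$ in place of
$e^{d\chi}$. The computation there is carried out for $d=1$, where the two agree.
\end{rem}

We shall condition at an intermediate time $s$, defined for large $t$ by
\[
s=\sqrt t\ \text{ if }\gamma<\sqrt{d/2},\qquad s=t-t^{1/4}\ \text{ if }\gamma=\sqrt{d/2}.
\]
With $T=t-s$, we have as $t\to\infty$
\begin{equation}\label{times}
s\to\infty,\qquad T\ge t^{1/4},\qquad a_s\sim a_t,\qquad \ell_s=o(\ell_t),\qquad
e^{(\gl-d)s}\ell_T\sim\ell_t .
\end{equation}
Section \ref{secreal} collects what we need about the real chaos. In Section \ref{secvar} we
find the limit of the conditional variance at time $s$, and in Section \ref{secbr} we show that
the bracket is close to this variance. The theorem then follows from Lemma \ref{dds}.

\subsection{The real chaos}\label{secreal}

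Write $\mu_t(\dd x)=a_t^{-1}w_t(x)\,\dd x$.

\begin{lemma}\label{real}
\begin{enumerate}
\item $\mu_t(\varphi)\to\mu(\varphi)$ in probability for every nonnegative $\varphi\in C_c(D)$.
\item For $f\in L^2(D)$, we have $\E|N_t(f)|\le C\sqrt{\ell_ta_t}\,\|f\|_2$ and
$\E[\mu(|f|^2)^{1/2}]\le C\|f\|_2$.
\item $a_t^{-2}\int_s^te^{-dr}\|\ind_Dw_r\|_2^2\,\dd r\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\gamma<\sqrt{d/2}$, apply Theorem \ref{thI} to $(2\gamma,0)$. Otherwise use (SH), and
approximate $\varphi$ uniformly by $n^{-1}\sum_{j\ge1}\ind_{\{\varphi>j/n\}}$.

2. Lemma \ref{key} with $\eta=2\gamma$, $\theta=1$ and $\alpha=1/2$ reads
$\E[(\int w_r(x)\,\dd\tau)^{1/2}]\le C(\int a_r\,\dd\tau)^{1/2}$. Together with Lemma \ref{young}
and the Burkholder--Davis--Gundy inequality, this gives
\[
\E|N_t(f)|\le C\|f\|_2\Big(1+\int_0^te^{(\gl-d)r}a_r\,\dd r\Big)^{1/2}
\le C\sqrt{\ell_ta_t}\,\|f\|_2 .
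\]
It also gives $\E[\mu_t(\varphi)^{1/2}]\le C\|\varphi\|_1^{1/2}$. By item 1 and Fatou's lemma the
same bound holds for $\mu$ when $\varphi\in C_c(D)$ is nonnegative. It extends to lower
semicontinuous $\varphi\ge0$ by monotone convergence, and then to all Borel $\varphi\ge0$ by
outer regularity of Lebesgue measure.

3. If $\gamma<\sqrt{d/2}$, then \eqref{energy} for the pair $(2\gamma,0)$ shows that the integral
over $[0,\infty)$ is almost surely finite, and $s\to\infty$. If $\gamma=\sqrt{d/2}$, Lemma
\ref{key} with $\eta=\sqrt{2d}$, $\theta=2$ and $\alpha=1/4$ bounds the moment of order $1/4$ of
the integral by $C(Ts^{-3/2})^{1/4}$. Since $Ts^{-3/2}\sim t^{-5/4}=o(a_t^2)$, we are done.
\end{proof}

\subsection{The second moments}\label{secvar}

Until the last step, $f$ is Lipschitz with compact support in $D$. For $r\le t$ we set
\[
n_r=fm_r,\qquad R_r=\Re N_r(f),\qquad V_r=\E[(R_t-R_r)^2\,|\,\cF_r].
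\]
Introduce the kernels $g^\pm_T=e^{\gl_\pm K_T}-1$ and $G_r^\pm(x)=g^\pm_{t-r}(e^rx)$. By
\eqref{scaling},
\[
\E[n_t(x)\bar n_t(y)\,|\,\cF_r]=n_r(x)\bar n_r(y)\big(1+G_r^+(x-y)\big),
\]
and the same formula holds without complex conjugates and with $G^-_r$. Since
$(\Re z)^2=\frac12\Re(z\bar z+z^2)$, we obtain
\begin{equation}\label{V}
V_r=\tfrac12\Re\int\psi_r(x)\,\dd x,\qquad\text{where}\quad
\psi_r=n_r\big(\bar n_r*G^+_r+n_r*G^-_r\big).
\end{equation}

\begin{lemma}\label{kernels}
We have $\|g_T^\pm\|_1\le C\ell_T$ for all $T\ge0$, and $\int g^+_T\sim\sigma^2\ell_T$ as
$T\to\infty$. Moreover
\[
\Delta_T=\frac1{\ell_T}\int\big(|g^-_T(z)|+(1\wedge|z|)\,|g^+_T(z)|\big)\,\dd z
\]
is $O(1/T)$ if $\gl=d$, and decays exponentially in $T$ if $\gl>d$.
\end{lemma}

\begin{proof}
By \eqref{Kest}, the region $|z|>1$ contributes $O(1)$ to each integral. For $|z|\le1$, put
$h=e^T\wedge|z|^{-1}$. Then \eqref{Kest} gives $|g_T^\pm|\le Ch^\gl$ and
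$|g^-_T|+|z||g^+_T|\le Ch^c$, with $c=\max(\gl_-,\gl-1,0)$. Note that $c<\gl$ because $\beta>0$.
The integral $\int_{|z|\le1}h^c$ is of order $1$, $1+T$ or $e^{(c-d)T}$ according as $c<d$,
$c=d$ or $c>d$, and likewise with $\gl$ in place of $c$. This proves the bounds. Next, by
\eqref{J},
\[
\int_{|z|\le1}e^{\gl K_T(z)}\,\dd z
=e^{(\gl-d)T}\int_{|y|\le e^T}e^{-\gl J(y)}\big(1+O(e^{-T}|y|)\big)\,\dd y ,
\]
and $e^{-\gl J(y)}\sim|y|^{-\gl}e^{\gl\chi(y/|y|)}$ at infinity. The equivalent follows from
dominated convergence if $\gl>d$, and from polar coordinates if $\gl=d$.
\end{proof}

\begin{proposition}\label{variance}
$V_s/(\ell_ta_t)\to\frac12\sigma^2\mu(|f|^2)$ in probability.
\end{proposition}

\begin{proof}
By polarization, \eqref{V} can be written as
\[
2V_s=\|n_s\|_2^2\int G_s^+-\frac12\int G^+_s(y)\,\|n_s-n_s(\cdot-y)\|_2^2\,\dd y
+\Re\int n_s\,(n_s*G_s^-).
\]
The first term equals $e^{(\gl-d)s}a_s\,\mu_s(|f|^2)\int g_T^+$. Divided by $\ell_ta_t$, it tends
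to $\sigma^2\mu(|f|^2)$, by \eqref{times} and Lemmas \ref{real} and \ref{kernels}. For the other
two terms we use $\E\|n_s\|_2^2=e^{\gl s}\|f\|_2^2$ and
\begin{align*}
e^{-\gl s}\,\E\|n_s-n_s(\cdot-y)\|_2^2
&=\|f-f(\cdot-y)\|_2^2+2\big(1-e^{-\gl(s-K_s(y))}\big)\Re\int f\,\bar f(\cdot-y)\\
&\le C\,(1\wedge e^s|y|),
\end{align*}
where the inequality comes from \eqref{J}. With Young's inequality for the third term, we find
that both have $\bbL_1$ norm at most $Ce^{(\gl-d)s}\ell_T\Delta_T\le C\ell_t\Delta_T$. Finally
$\Delta_T=o(a_t)$: indeed $\Delta_T\to0$, and if $a_t\ne1$ then $\gl>d$, so that $\Delta_T$ is
exponentially small in $t^{1/4}$.
\end{proof}

\subsection{Concentration of the bracket}\label{secbr}

\begin{proposition}\label{bracket}
$(\langle R\rangle_t-\langle R\rangle_s-V_s)/(\ell_ta_t)\to0$ in probability.
\end{proposition}

\begin{proof}
The process $H_r=\langle R\rangle_r+V_r=\E[\langle R\rangle_t\,|\,\cF_r]$ is a martingale on
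$[s,t]$, and the quantity to be estimated is $H_t-H_s$. To compute $\dd H_r$ we only need the
martingale part of \eqref{V}, since the finite variation terms must cancel. The kernels
$G^\pm_r$ are deterministic, even in $x$ and $C^1$ in $r$, and $G_r^+$ is real. Since
$\dd n_r=n_r\,\dd Z_r$, the two factors $n_r$ in \eqref{V} make equal contributions, and It\^o's
formula gives
\[
\dd H_r=\Re\int\psi_r(x)\,\dd Z_r(x)\,\dd x .
\]
By the inequalities of H\"older and Young, and Lemma \ref{kernels},
\[
\|\psi_r\|_2\le\|n_r\|_4^2\,\big(\|G_r^+\|_1+\|G_r^-\|_1\big)
\le Ce^{\gl r}\|\ind_Dw_r\|_2\;e^{-dr}\ell_{t-r}\le C\ell_t\,\|\ind_Dw_r\|_2 .
\]
Lemma \ref{young} now yields
\[
\langle H\rangle_t-\langle H\rangle_s\le C\ell_t^2\int_s^te^{-dr}\|\ind_Dw_r\|_2^2\,\dd r ,
\]
which is $o(\ell_t^2a_t^2)$ in probability by item 3 of Lemma \ref{real}. We conclude with
Lemma \ref{dds}, applied to $(H_r-H_s)/(\ell_ta_t)$ with $v^t=0$.
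\end{proof}

\subsection{Proof of Theorem \ref{thIII}}

By item 2 of Lemma \ref{real} and \eqref{times}, $R_s/\sqrt{\ell_ta_t}\to0$ in $\bbL_1$.
Propositions \ref{variance} and \ref{bracket} allow us to apply Lemma \ref{dds} to
$(R_r-R_s)/\sqrt{\ell_ta_t}$ with $v^t=V_s/(\ell_ta_t)$. Hence
$R_t/\sqrt{\ell_ta_t}-B^t(v^t)\to0$ in probability, with $B^t$ independent of $\cF_s$. If $\xi$
is $\cF_{s_0}$-measurable for some fixed $s_0$, then as soon as $s\ge s_0$,
\[
\E\big[\xi e^{iR_t/\sqrt{\ell_ta_t}}\big]=\E\big[\xi e^{iB^t(v^t)}\big]+o(1)
=\E\big[\xi e^{-v^t/2}\big]+o(1).
\]
Proposition \ref{variance} gives \eqref{stable} for such $\xi$ and for Lipschitz $f$ with compact
support in $D$. A general $\xi$ is the limit in $\bbL_1$ of $\E[\xi\,|\,\cF_{s_0}]$. Finally,
item 2 of Lemma \ref{real} shows that both expectations in \eqref{stable} are Lipschitz functions
of $f\in L^2(D)$, uniformly in $t$. So \eqref{stable} extends to all $f$ by density.\qed

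\begin{rem}
The independence of $X$ and $Y$ is not essential. Suppose that
$\E[X_s(x)Y_t(y)]=\rho K_{s\wedge t}(x-y)$ with $\rho\in[-1,1]$, and define $m_t$ and $N_t$ with
$\gl_-=\gamma^2-\beta^2+2i\rho\gamma\beta$. Then $|m_t|$ and $\gl$ are unchanged. The proofs of
\eqref{stable} and of items 1 and 2 of Theorem \ref{thI} apply as written, with $\Re\gl_-$ in
place of $\gl_-$ in the definition of the exponent $c$ in Lemma \ref{kernels}.
\end{rem}

\end{document}
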